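# The exact range of the Cwikel–Solomyak estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_f=(1-\Delta)^{-d/4}M_f(1-\Delta)^{-d/4}$ on $\mathbb T^d$. Sukochev and Zanin proved that Solomyak's sufficient condition $f\in L\log L$ for $A_f\in\mathcal L_{1,\infty}$ is optimal among Orlicz spaces. We prove that it is optimal among all rearrangement-invariant classes, and we find the optimal class for every operator ideal. We also give two-sided eigenvalue estimates for each individual $f\ge0$, and hence a necessary and sufficient condition for $A_f$ to lie in a given ideal. In the plane, this characterizes the potentials $V\geq 0$ for which $-\Delta-\alpha V$ has $O(\alpha)$ bound states, and those for which Weyl's law holds.

## 1. Background and results

Throughout, $d\ge1$, and $c,C$ are positive constants depending only on $d$. We identify $\mathbb T^d$ with $Q_0=[0,1)^d$ and write $\sigma_k$, $k\geq1$, for singular values.

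For $0\le f\in L_1(\mathbb T^d)$ put $s_k(f)=\sigma_k(A_f)$; Section 4 covers the unbounded case. Let $f^*$ be the decreasing rearrangement of $f$, and write $g\sim f$ if $g\ge0$ and $g^*=f^*$. Set
$$\|f\|_{L\log L}=\int_0^1f^*(t)\log\frac et\,dt,\qquad \|f\|_{M_\psi}=\sup_{0<t\le1}\ \log\frac et\int_0^tf^* .$$

### Previous results

The estimate $s_k(f)\le C\|f\|_{L\log L}/k$ is due to Solomyak [13] for even $d$ and to Sukochev and Zanin [14] for all $d$. In [15], Sukochev and Zanin proved the following.

- $M_\psi$ is the largest symmetric Banach space on which $f\mapsto A_f$ is bounded in operator norm.
- Consequently $L\log L$ is the largest Orlicz space for Solomyak's estimate. This improves [12, Theorem 9.4] and is the form of optimality still quoted in [16].
- Interpolation gives sufficient conditions for $A_f\in\mathcal L_{p,q}$.

Their optimality argument uses only the operator norm, so it cannot decide any space between $L\log L$ and $M_\psi$. For the Dixmier–Macaev ideal $\mathcal M_{1,\infty}$, the estimate of [10] also requires $L\log L$.

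For individual potentials, upper and lower estimates in terms of cubes are known in the subcritical case [4, 7, 11]. The recent paper [11] leaves the critical case aside. On $\mathbb R^2$, sufficient conditions for $N_-(-\Delta-\alpha V)=O(\alpha)$ appear in [1, 5, 9, 12, 13], necessary conditions in [6, 12], and a criterion for radial $V$ in [8]. Laptev and Solomyak [9, §1.1] point out that no exhaustive description is known, either for this property or for Weyl's law.

### All rearrangements, all ideals

For $j\ge0$ put
$$t_j=e^{1-2^j},\qquad I_j=(t_{j+1},t_j],\qquad z_j(f)=\int_{I_j}f^*(t)\log\frac et\,dt .$$
For bounded nonnegative sequences, $\gamma\prec\prec z$ means that $\sum_{k\le n}\gamma_k^*\le\sum_{k\le n}z_k^*$ for all $n$. Here $z_1^*\ge z_2^*\ge\dots$ is the decreasing rearrangement.

**Theorem A.** Let $0\le f\in L_1(\mathbb T^d)$ and $z=z(f)$. If $z$ is unbounded, then $A_g$ is unbounded for some $g\sim f$. If $z$ is bounded, the following hold.

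1. For every $g\sim f$ there is a nonincreasing $\gamma\prec\prec z$ such that $s_k(g)\le C(\|f\|_1/k+\gamma_k)$ for all $k$.
2. For every nonincreasing $\gamma\prec\prec z$ there is $g\sim f$ such that $s_k(g)\ge c(\|f\|_1/k+\gamma_k)$ for all $k$.

In particular,
$$\sup_{g\sim f}s_k(g)\asymp\frac1k\sum_{l\le k}z_l^*.\tag{1}$$

For a two-sided ideal $\mathcal J$ of bounded operators, let $D(\mathcal J)$ be the set of $f\geq 0$ such that $A_g\in\mathcal J$ for all $g\sim f$. This is the largest rearrangement-invariant class of nonnegative functions that is mapped into $\mathcal J$.

**Corollary B.** Let $J$ be the sequence space of $\mathcal J$, and let $f\neq0$. Then $f\in D(\mathcal J)$ if and only if $z(f)$ is bounded, $(1/k)_k\in J$, and every $\gamma\prec\prec z(f)$ lies in $J$. In particular:

1. $f\in D(\mathcal L_{1,\infty})$ if and only if $f\in L\log L$.
2. For $1<p<\infty$ and $1\le q\le\infty$, $f\in D(\mathcal L_{p,q})$ if and only if $z(f)\in\ell_{p,q}$.
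3. $f\in D(\mathcal M_{1,\infty})$ if and only if $\sum_{k\le n}z_k^*=O(\log n)$. This class is strictly larger than $L\log L$.

Part 1 extends the optimality of Solomyak's estimate from Orlicz spaces to arbitrary rearrangement-invariant sets. No norm or linear structure is assumed.

### A criterion for each potential

On $\mathbb R^d$ we use $|x|=\max_i|x_i|$. Cubes are axis-parallel, and dyadic cubes are half-open. We write $\ell(Q)$ for the side of $Q$ and $tQ$ for its open concentric dilate. Sums over $R\subset Q$ run over dyadic cubes, including $Q$ itself.

Let $\nu$ be a positive Radon measure without atoms, and let $\lambda>0$. A **$\lambda$-trap** is a set of one of the following two kinds:

- a cube $2Q$, where $Q$ is dyadic and
$$\sum_{R\subset Q}\nu(R)^2>\lambda\,\nu(Q);\tag{2}$$
- a ring $\{2^{-L}r<|x-a|<2^Lr'\}$, where $a\in\mathbb R^d$, $0<r<r'$, $L\ge1$ is an integer, and
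$$L\,\nu(\{r\le|x-a|\le r'\})>\lambda.\tag{3}$$

Let $\mathcal T(\lambda,\nu)$ be the supremum of the number of pairwise disjoint $\lambda$-traps. With $\sup\emptyset=0$, put
$$\tau_k(\nu)=\sup\{\lambda:\mathcal T(\lambda,\nu)\ge k\}\in[0,\infty].$$
A function $f$ on the torus is identified with the measure $f1_{Q_0}dx$.

Put $\mathcal E(u)=\|(-\Delta)^{d/4}u\|_2^2$. Let $N(\lambda,\nu)$ be the supremum of the dimensions of subspaces of $C_c^\infty(\mathbb R^d)$ whose nonzero elements satisfy $\int|u|^2d\nu>\lambda\mathcal E(u)$. This is the number of bound states of $(-\Delta)^{d/2}-\nu/\lambda$.

**Theorem C.** (a) For all such $\nu$ and all $\lambda>0$,
$$\mathcal T(C\lambda,\nu)\le N(\lambda,\nu)\le C\,\mathcal T(\lambda/C,\nu),\qquad \nu(\mathbb R^d)\le C\lambda\,\mathcal T(\lambda,\nu).$$

(b) There is an integer $K=K(d)$ such that, for all $0\le f\in L_1(\mathbb T^d)$ and $k\geq1$,
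$$s_{Kk}(f)\le C\tau_k(f),\qquad \tau_{Kk}(f)\le Cs_k(f),\qquad s_k(f)\ge c\|f\|_1/k .$$
Hence $A_f\in\mathcal J$ if and only if $(\tau_k(f))_{k\ge K}\in J$. In particular, $A_f\in\mathcal L_{1,\infty}$ if and only if $\tau_k(f)=O(1/k)$ as $k\to\infty$.

**Corollary D.** Let $0\le V\in L_{1,\rm loc}(\mathbb R^2)$, and let $N_-(-\Delta-\alpha V)=N(1/\alpha,V)$.

1. $N_-(-\Delta-\alpha V)=O(\alpha)$ as $\alpha\to\infty$ if and only if $\tau_k(V)=O(1/k)$ as $k\to\infty$. In this case $V\in L_1$.
2. Let $V\in L_1$ and $V_m=V1_{\{V>m\}\cup\{|x|>m\}}$. Then $\alpha^{-1}N_-(-\Delta-\alpha V)\to\frac1{4\pi}\int V$ if and only if
$$\lim_{m\to\infty}\limsup_{k\to\infty}k\,\tau_k(V_m)=0.$$

### Sources of ideas

Local polynomial approximation goes back to Birman and Solomyak [2]. Condition (2) is a dyadic version of the Kerman–Sawyer testing condition [7]. Test functions on annuli are used in [6, 12], and the mass bound in Theorem C(a) also follows from the annulus decomposition of [6]. From the theory of algorithms we borrow Gonzalez's farthest-point ordering and the Sleator–Tarjan splitting of a tree into heavy and light edges.

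## 2. Local estimates

Let $\mathcal P$ be the space of polynomials of degree less than $d$. For a cube $B$, let $P_B$ be the orthogonal projection of $L_2(B)$ onto $\mathcal P$, and put
$$a_B^2=a_B(u)^2=|B|^{-1}\int_B|u-P_Bu|^2dx .$$
We have $P_{B'}u-P_Bu=P_{B'}(u-P_Bu)$. Equivalence of norms on $\mathcal P$ therefore gives
$$\sup_{B'}|P_{B'}u-P_Bu|\le Ca_B\qquad\text{if }B'\subset B,\ \ell(B')\ge\ell(B)/100.\tag{4}$$

Fix $\phi\in C_c^\infty((-1,1)^d)$ with $0\le\phi\le1$ and $\phi=1$ on $[-\frac12,\frac12]^d$. If $B$ has centre $c_B$, put $\phi_B(x)=\phi((x-c_B)/\ell(B))$.

Call an indexed family of cubes *admissible* if, for every $k\in\mathbb Z$, the cubes $2B$ with $2^k\le\ell(B)<2^{k+1}$ have overlap at most $C$. For example, the family of all dyadic cubes is admissible.

**Lemma 1.** For an admissible family, $u\in C_c^\infty(\mathbb R^d)$, and finitely supported $(b_B)$,
$$\sum_Ba_B(u)^2\le C\mathcal E(u),\qquad \mathcal E\Big(\sum_Bb_B\phi_B\Big)\le C\sum_B|b_B|^2 .$$

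*Proof.* Let $\mathcal B_k$ consist of the cubes with $2^k\le\ell(B)<2^{k+1}$. Write $u=u'+u''$, where $\widehat{u'}=\hat u1_{\{|\xi|\le2^{-k}\}}$. For $B\in\mathcal B_k$, Poincaré's inequality of order $d$ gives
$$\int_B|u-P_Bu|^2\le C2^{2kd}\int_B|\nabla^du'|^2+2\int_B|u''|^2 .$$
Hence
$$\sum_{B\in\mathcal B_k}a_B^2\le C\int2^{-kd}\min(1,2^k|\xi|)^{2d}|\hat u(\xi)|^2d\xi .$$
The sum of these weights over $k$ is at most $C|\xi|^d$. This proves the first inequality.

Next let $w_k=\sum_{\mathcal B_k}b_B\phi_B$ and $\beta_k^2=\sum_{\mathcal B_k}|b_B|^2$. Bounded overlap gives $\|w_k\|_2\le C2^{kd/2}\beta_k$ and $\|\nabla^dw_k\|_2\le C2^{-kd/2}\beta_k$. Thus, for $k\le l$,
$$|\langle w_k,(-\Delta)^{d/2}w_l\rangle|\le C2^{-(l-k)d/2}\beta_k\beta_l .$$
Summing over $k$ and $l$ proves the second inequality. ∎

**Lemma 2.** Let $W$ be dyadic, and suppose that no dyadic $Q\subset W$ satisfies (2). Then $\nu(W)\le\lambda$ and, for smooth $u$,
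$$\int_W|u-P_Wu|^2d\nu\le C\lambda\sum_{R\subset W}a_R^2 .$$

*Proof.* The hypothesis for $Q=W$ gives $\nu(W)^2\le\lambda\nu(W)$.

The hypothesis is also the Carleson condition for the numbers $\nu(R)^2$. The dyadic Carleson embedding theorem therefore gives
$$\sum_{R\subset W}\Big|\int_Rh\,d\nu\Big|^2\le4\lambda\int_W|h|^2d\nu\qquad(h\in L_2(\nu)).$$
By duality, $\int(\sum_{R\subset W}a_R1_R)^2d\nu\le4\lambda\sum_{R\subset W}a_R^2$.

Finally, $P_Ru(x)\to u(x)$ as $R$ shrinks to $x$. Telescoping and (4) give $|u-P_Wu|\le C\sum_{R\subset W}a_R1_R$ on $W$. ∎

**Lemma 3.** Let $B_k=\{|x-a|<2^{k+2}\}$ and $m_k\ge0$ for $p\le k\le q$. Suppose that
$$L\sum_{k=p+L}^{q-L}m_k\le\lambda\qquad\text{for all integers }L\ge1.\tag{5}$$
If $\pi_k=P_{B_k}u$ and $\pi_p=\pi_q=0$, then
$$\sum_{k=p}^qm_k\sup_{B_k}|\pi_k|^2\le C\lambda\sum_{k=p}^qa_{B_k}^2 .$$

*Proof.* Write $a_l=a_{B_l}$. By (4), $|\pi_l-\pi_{l-1}|\le Ca_l$ on $B_{l-1}$. The gradient of this polynomial is then at most $C2^{-l}a_l$ on $B_{l-1}$. Since $\pi_q=0$,
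$$b_k:=\sup_{B_k}|\pi_k-\pi_k(a)|\le C\sum_{k<l\le q}2^{k-l}a_l .$$
We have $b_p=b_q=0$, and (5) gives $m_k\le\lambda$ for $p<k<q$. Therefore $\sum m_kb_k^2\le C\lambda\sum a_l^2$.

It remains to treat the values $\pi_k(a)$. Let $h=\lfloor(q-p)/2\rfloor$ and $\Sigma_j=a_{p+1}+\dots+a_{p+j}$. Since $\pi_p=0$, we have $|\pi_{p+j}(a)|\le C\Sigma_j$. By (5), $\sum_{j=L}^hm_{p+j}\le\lambda/L$. Summation by parts, the Cauchy–Schwarz inequality and Hardy's inequality give
$$\sum_{j=1}^hm_{p+j}\Sigma_j^2\le\lambda\sum_{L=1}^h\frac{\Sigma_L^2-\Sigma_{L-1}^2}{L}\le2\lambda\sum_{L=1}^ha_{p+L}\frac{\Sigma_L}L\le4\lambda\sum_la_l^2 .$$
The other half of $[p,q]$ is treated in the same way, starting from $\pi_q=0$. ∎

## 3. Proof of Theorem C(a)

### The lower bound

To each $\lambda$-trap $G$ we attach a finite sum $u_G=\sum b_B\phi_B$ that vanishes outside $G$ and satisfies
$$\int|u_G|^2d\nu>\frac\lambda2\sum|b_B|^2 .\tag{6}$$

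If $G=2Q$, choose finitely many $R\subset Q$ with $S:=\sum\nu(R)^2>\lambda\nu(Q)$, and put $u_G=\sum\nu(R)\phi_R$. Then $\int_Qu_G\,d\nu\ge S$, so $\int u_G^2\,d\nu\ge S^2/\nu(Q)>\lambda S$.

If $G$ is a ring, let $B(s)=\{|x-a|<s\}$ and put
$$u_G=\sum_{j=1}^L\big(\phi_{B(2^{j-1}r')}-\phi_{B(2^{-j}r)}\big).$$
This function vanishes outside $G$ and equals $L$ on $\{r\le|x-a|\le r'\}$. It has $2L$ coefficients equal to $\pm1$, so (3) gives (6).

In both cases, every cube $B$ used for $G$ satisfies $|2B\cap G|\ge c|B|$. Also, the cubes used for a single trap form an admissible family. Comparing volumes shows that the cubes used for any collection of pairwise disjoint traps form an admissible family.

By Lemma 1 and (6), every nonzero linear combination $u$ of the corresponding $u_G$ satisfies $\int|u|^2d\nu>c\lambda\mathcal E(u)$. Thus $N(c\lambda,\nu)\ge\mathcal T(\lambda,\nu)$.

### The upper bound

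We may assume that $\nu\ne0$ and $T:=\mathcal T(\lambda,\nu)<\infty$. Taking $L$ large in (3) shows that $T\ge1$.

**Step 1: piercing the cube traps.** We claim that there is a nonempty set $X$, with $\#X\le T$, that meets $\overline{4Q}$ for every $Q$ satisfying (2).

Given finitely many such cubes, choose a smallest one, $Q'$. Discard all $Q$ with $2Q\cap2Q'\ne\emptyset$, and repeat. The chosen cubes give disjoint traps, so there are at most $T$ of them. For every discarded $Q$, the cube $4Q$ contains the centre of a chosen cube. This proves the claim for finite families.

For each $Q$, the $T$-tuples with a coordinate in $\overline{4Q}$ form a closed subset of the compact space $(\mathbb R^d\cup\{\infty\})^T$. The finite intersection property gives the general claim. If the resulting set $X\subset\mathbb R^d$ is empty, add any point.

Put $\delta(x)=\operatorname{dist}(x,X)$. Let $\mathcal W$ be the family of maximal dyadic cubes $W$ with $\overline{4W}\cap X=\emptyset$. These cubes partition $\mathbb R^d\setminus X$, and Lemma 2 applies to each of them. By maximality,
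$$\tfrac32\ell(W)<\delta(x)\le5\ell(W)\qquad(x\in W).\tag{7}$$

**Step 2: shells around $X$.** Enumerate $X$ so that each $x_i$, $i\geq2$, is a point of $X$ farthest from $\{x_1,\dots,x_{i-1}\}$. Let $\rho_i$ be that distance, and put $\rho_1=\infty$. The $\rho_i$ are nonincreasing. The set $X_s=\{x_i:\rho_i\ge s\}$ is $s$-separated, and every point of $X$ is at distance less than $s$ from $X_s$.

A *node* is a pair $(i,k)$ with $k\in\mathbb Z$ and $\rho_i\ge2^{k-1}$. For each node put
$$S_{ik}=\{2^k\le|x-x_i|<2^{k+1}\},\qquad E_{ik}=S_{ik}\cap\{\delta>2^{k-1}\},\qquad B_{ik}=\{|x-x_i|<2^{k+2}\}.$$
By separation, the family $(B_{ik})$ is admissible.

The sets $E_{ik}$ cover $\mathbb R^d\setminus X$. Indeed, given $x\notin X$, there is $x_i\in X_{\delta(x)}$ with $|x-x_i|<2\delta(x)$. If $2^k\le|x-x_i|<2^{k+1}$, then $2^{k-1}<\delta(x)\le\rho_i$.

If $W\in\mathcal W$ meets $E_{ik}$, then (7) gives $2^k/10<\ell(W)<2^{k+1}$, so $W\subset B_{ik}$. There are at most $C$ such cubes, and Lemma 2 yields
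$$\nu(E_{ik})\le C\lambda.\tag{8}$$
Put $\pi_{ik}=P_{B_{ik}}u$. By (4),
$$|u|\le|u-P_Wu|+Ca_{B_{ik}}+\sup_{B_{ik}}|\pi_{ik}|\qquad\text{on }W\cap E_{ik}.\tag{9}$$

**Step 3: thick and thin nodes.** Call $(i,k)$ *thick* if some $y\in X$ satisfies $2^{k-3}\le|y-x_i|\le2^{k+2}$. Otherwise call it *thin*.

*There are at most $CT$ thick nodes.* Given such a $y$, choose $x_j\in X_{2^{k-3}}$ with $|x_j-y|<2^{k-3}$. Then $j\neq i$. The index $l=\max(i,j)$ satisfies
$$2^{k-3}\le\rho_l\le|x_i-x_j|<2^{k+3},\qquad|x_i-x_l|<2^{k+3}.$$
For a given $l$ there are at most six possible values of $k$. For each of them there are at most $C$ possible values of $i$, because $X_{2^{k-1}}$ is $2^{k-1}$-separated.

*The shells $S_{ik}$ of distinct thin nodes are disjoint.* Suppose that $x\in S_{ik}\cap S_{jl}$ with $l\le k$. Then $i\ne j$ and $|x_i-x_j|<2^{k+2}$. Thinness forces $|x_i-x_j|<2^{k-3}$. Hence $2^{l+1}>|x-x_j|>2^k-2^{k-3}$, so $l\ge k-1$. Both $x_i$ and $x_j$ then lie in $X_{2^{k-2}}$, which contradicts separation.

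**Step 4: piercing the ring traps.** Fix $M\in\mathbb N$ and keep only the nodes with $|k|\le M$. Let $\Omega_M$ be the union of their sets $E_{ik}$.

A *segment* is a set of nodes $\{(i,k):p\le k\le q\}$. Call it *bad* if all its nodes are thin and (5) fails for $m_k=\nu(S_{ik})$. In that case $\{2^p<|x-x_i|<2^{q+1}\}$ is a $\lambda$-trap: take $r=2^{p+L}$ and $r'=2^{q-L+1}$ in (3). By Step 3, disjoint bad segments give disjoint traps.

For each $i$, choose a bad segment with the smallest right endpoint. Mark that endpoint, discard all bad segments containing it, and repeat. The chosen segments are pairwise disjoint, so at most $T$ nodes are marked in total. Now also mark all thick nodes.

There are at most $CT$ marked nodes. The unmarked nodes form at most $CT$ maximal segments, and each of these satisfies (5).

**Step 5: conclusion.** Let $F_M\subset C_c^\infty$ be the subspace on which $\pi_{ik}=0$ at all marked nodes and at the endpoints of these maximal segments. Its codimension is at most $CT$. For $u\in F_M$, we combine (8), (9) and Lemmas 1–3:
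$$\begin{aligned}
\int_{\Omega_M}|u|^2d\nu&\le C\sum_{W\in\mathcal W}\int_W|u-P_Wu|^2d\nu+C\sum_{(i,k)}\nu(E_{ik})\Big(a_{B_{ik}}^2+\sup_{B_{ik}}|\pi_{ik}|^2\Big)\\
&\le C\lambda\sum_{R\text{ dyadic}}a_R^2+C\lambda\sum_{(i,k)}a_{B_{ik}}^2\le C_1\lambda\,\mathcal E(u).
\end{aligned}$$
The constants do not depend on $M$.

Let $F\subset C_c^\infty$ be a finite-dimensional subspace on which the form $\int|u|^2d\nu-C_1\lambda\mathcal E(u)$ is positive definite. We have $\Omega_M\uparrow\mathbb R^d\setminus X$ and $\nu(X)=0$. So for large $M$ the form remains positive definite on $F$ when $\nu$ is restricted to $\Omega_M$. Then $F\cap F_M=\{0\}$, and $\dim F\le CT$. This proves $N(C_1\lambda,\nu)\le CT$.

For the mass bound, each marked node or endpoint contributes at most $C\lambda$ to $\nu(\Omega_M)$, by (8). The interior of each maximal unmarked segment contributes at most $\lambda$, by (5) with $L=1$. Letting $M\to\infty$ gives $\nu(\mathbb R^d)\le C\lambda T$. ∎

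## 4. Proof of Theorem C(b)

Let $n(\lambda,f)$ be the supremum of the dimensions of subspaces of $C^\infty(\mathbb T^d)$ whose nonzero elements satisfy $\int f|u|^2>\lambda\|u\|^2_{H^{d/2}}$. By linear algebra, $n(\lambda,f)\le m$ if and only if the opposite inequality holds on a subspace of codimension at most $m$. The same is true of $N$.

The min–max principle gives $s_k(f)=\sup\{\lambda:n(\lambda,f)\ge k\}$. We use this as the definition for all $0\le f\in L_1$.

If some $s_k(f)$ is finite, then $A_f$ is bounded. Indeed, $A_f=J_f^*J_f$, where $J_f=M_{\sqrt f}(1-\Delta)^{-d/4}$ is closed and densely defined. Finiteness of $s_k(f)$ implies that the domain of $J_f$ contains a closed subspace of finite codimension. Being dense, the domain is then the whole space, and the closed graph theorem applies.

We claim that
$$n(C\lambda,f)\le N(\lambda,f),\qquad N(C\lambda,f)\le2^dn(\lambda,f)+\dim\mathcal P.\tag{10}$$

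For periodic $u$, the map $u\mapsto\phi_{Q_0}u$ is bounded from $H^s(\mathbb T^d)$ to $H^s(\mathbb R^d)$ for $s=0,d$. By interpolation it is bounded for $s=d/2$. It preserves the values on $Q_0$, which gives the first inequality. With Lemma 1 it also gives
$$\sum_{R\subset Q_0}a_R(u)^2\le C\|u\|^2_{H^{d/2}(\mathbb T^d)}.\tag{11}$$

For the second inequality, let $u\in C_c^\infty(\mathbb R^d)$ satisfy $P_{2Q_0}u=0$. By Lemma 1, $\|u\|^2_{L_2(2Q_0)}\le C\mathcal E(u)$. Split $u=u'+u''$ with $\widehat{u'}=\hat u1_{\{|\xi|\le1\}}$. Then
$$\|u''\|^2_{H^{d/2}(\mathbb R^d)}+\|\nabla^du'\|_2^2\le C\mathcal E(u),$$
and consequently $\|u'\|^2_{H^d(2Q_0)}\le C\mathcal E(u)$.

For each of the $2^d$ children $Q$ of $Q_0$, let $u_Q$ be the periodization of $\phi_Qu$. Then $u_Q=u$ on $Q$, and the preceding bounds give $\|u_Q\|^2_{H^{d/2}(\mathbb T^d)}\le C\mathcal E(u)$. After imposing at most $2^dn(\lambda,f)$ further linear conditions on $u$, we obtain
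$$\int_{Q_0}f|u|^2\le\sum_Q\int_{\mathbb T^d}f|u_Q|^2\le C\lambda\mathcal E(u).$$
This proves (10).

By (10) and part (a),
$$n(C\lambda,f)\le C\mathcal T(\lambda,f),\qquad\mathcal T(C\lambda,f)\le C(1+n(\lambda,f)).$$
Take $\lambda>\tau_k(f)$ in the first inequality and $\lambda>s_k(f)$ in the second. For an integer $K>C$, this gives $s_{Kk}\le C\tau_k$ and $\tau_{Kk}\le Cs_k$.

The mass bound gives $\tau_k\ge c\|f\|_1/k$, and hence $s_k\ge c\|f\|_1/k$. The statement about ideals follows because their sequence spaces are solid and invariant under dilation. ∎

## 5. Two endpoint estimates

The first estimate strengthens Solomyak's inequality: the logarithm is needed only for a summable part of the spectrum.

**Proposition 4.** There is $C_0=C_0(d)$ such that, for $0\le f\in L\log L$ with $f\neq0$,
$$\sum_{k\ge1}\Big(s_k(f)-\frac{C_0\|f\|_1}k\Big)_+\le C\int f\log\frac f{\|f\|_1}\le C\|f\|_{L\log L}.$$

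*Proof.* The second inequality follows from $f^*(t)\le\|f\|_1/t$. For the first, normalize $\|f\|_1=1$ and put $\nu=f\,dx$.

Let $\mathcal H$ be the Hilbert space of families $(p_R)_{R\subset Q_0}$ in $\mathcal P$ with squared norm $\sum_R|R|^{-1}\int_R|p_R|^2$. Write $\hat R$ for the parent of $R$, and define
$$(\Gamma u)_{Q_0}=P_{Q_0}u,\qquad(\Gamma u)_R=P_Ru-P_{\hat R}u\quad(R\ne Q_0).$$
By (4) and (11), $\Gamma:H^{d/2}(\mathbb T^d)\to\mathcal H$ has norm at most $C$. For a family $\mathcal F$ of cubes and finitely supported $p$, put $S_{\mathcal F}p=\sum_{R\in\mathcal F}p_R1_R\in L_2(\nu)$.

Ignore cubes of mass zero, and let $\theta=3/4$. Call $R\neq Q_0$ *heavy* if $\nu(R)>\theta\nu(\hat R)$. Call all other cubes *light*.

*Light cubes.* For $j\ge0$, let $\mathcal F_j$ consist of the light cubes with $\theta^{j+1}<\nu(R)\le\theta^j$. If $R\subsetneq R'$ both belonged to $\mathcal F_j$, we would have $\nu(R)\le\theta\nu(R')\le\theta^{j+1}$, which is impossible. So the cubes of $\mathcal F_j$ are disjoint, and
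$$\operatorname{rank}S_{\mathcal F_j}\le C\theta^{-j},\qquad\|S_{\mathcal F_j}\|\le C\theta^{j/2}.$$
Sum the ranks over $j<m$ and the norms over $j\ge m$. This gives $\sigma_k(S_{\rm light})\le Ck^{-1/2}$.

*Heavy cubes.* The Hilbert–Schmidt norm satisfies $\|S_{\rm heavy}\|_{HS}^2\le C\sum_{R\text{ heavy}}\nu(R)$. Put
$$h(Q)=\sum_{\hat R=Q}\nu(R)\log\frac{2^d\nu(R)}{\nu(Q)}\ge0 .$$
Then $h(Q)/\nu(Q)$ is the relative entropy of the distribution of mass among the children of $Q$, with respect to the uniform distribution.

A cube has at most one heavy child. If $Q$ has one, these two distributions are at total variation distance at least $\frac34-2^{-d}\geq\frac14$. Pinsker's inequality then gives $h(Q)\ge\nu(Q)/8$.

Let $f_m$ be the function obtained by averaging $f$ over dyadic cubes of side $2^{-m}$. Telescoping and Jensen's inequality give
$$\sum_{\ell(Q)>2^{-m}}h(Q)=\int f_m\log f_m\le\int f\log f .$$
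Hence $\|S_{\rm heavy}\|^2_{HS}\le C\int f\log f$.

For smooth $u$, telescoping gives $u=(S_{\rm light}+S_{\rm heavy})\Gamma u$ in $L_2(\nu)$. The numbers $s_k(f)$ are the squared singular values of the embedding $H^{d/2}\to L_2(\nu)$. Therefore
$$s_k(f)\le C_0/k+C\sigma_{\lceil k/2\rceil}(S_{\rm heavy})^2 .$$
Summing the last term over $k$ completes the proof. ∎

The second estimate is from [15]. We include a short proof.

**Lemma 5.** $s_1(f)\le C\|f\|_{M_\psi}$.

*Proof.* Assume that $\|f\|_{M_\psi}\le1$, so that $\|f\|_1\le1$. Put $\nu=f\,dx$ and $F_j=\{f>2^{jd/2}\}$. Then $|F_j|\le2^{-jd/2}$, so $\nu(F_j)\le C/(j+1)$. For dyadic $Q\subset Q_0$, split each $R$ into $R\cap F_j$ and $R\setminus F_j$ to obtain
$$\sum_{R\subset Q,\ \ell(R)=2^{-j}}\nu(R)^2\le2\min\Big(\nu(Q),\frac C{j+1}\Big)^2+2^{1-jd/2}\nu(Q).$$
The sum over $j$ is at most $C\nu(Q)$. Now apply Lemma 2 with $W=Q_0$, together with (11) and the bound $\sup_{Q_0}|P_{Q_0}u|\le C\|u\|_2$. ∎

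## 6. Proofs of Theorem A and Corollary B

Assume that $f\ne0$. On $I_j$ we have $2^j\le\log(e/t)\le2^{j+1}$, and $|I_j|\ge t_j/2$. Hence
$$2^{-j-1}z_j\le\int_{I_j}f^*\le2^{-j}z_j,\qquad 2^jt_{j+1}f^*(t_{j+1})\le z_{j+1}.\tag{12}$$

### Theorem A, part 1

Write $g=\sum_jg_j$, where the $g_j$ have disjoint supports and $g_j$ is equimeasurable with $f^*1_{I_j}$. Since $g_j^*(t)\le f^*(\max(t,t_{j+1}))1_{\{t\le t_j\}}$, estimate (12) gives
$$\|g_j\|_{L\log L}\le y_j:=z_j+3z_{j+1}.$$

Fix $n$, and put $\eta=y_n^*$, $g'=\sum_{y_j>\eta}g_j$ and $g''=g-g'$. The sum defining $g'$ has fewer than $n$ terms, so $\|g'\|_{L\log L}\le\sum_{l\le n}y_l^*$.

By (12), each $g_j$ occurring in $g''$ satisfies $\int g_j\le2^{-j}\eta$ and $\|g_j\|_\infty\le2^{-j}\eta/t_{j+1}$. If $F$ is a set with $|F|\in I_l$, it follows that
$$\int_Fg''\le\eta\sum_{j\ge l-1}2^{-j}+\eta\sum_{0\le j\le l-2}2^{-j}\frac{t_l}{t_{j+1}}\le4\eta2^{-l}+2\eta e^{-2^{l-1}}\le C\eta2^{-l}.$$
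Thus $\|g''\|_{M_\psi}\le C\eta$. Lemma 5 gives $s_k(g)\le s_k(g')+C\eta$.

Put $w_k=(s_k(g)-C_0\|f\|_1/k)_+$. Applying Proposition 4 to $g'$, we get
$$\sum_{k\le n}w_k^*\le C\|g'\|_{L\log L}+Cn\eta\le C\sum_{l\le n}y_l^*\le C\sum_{l\le n}z_l^* .$$
The sequence $w$ does not depend on $n$, so $w\prec\prec Cz$. Since $s_k(g)$ is nonincreasing,
$$s_k(g)\le\frac{2C_0\|f\|_1}k+\min_{k/2\le l\le k}w_l\le\frac{2C_0\|f\|_1}k+w^*_{\lceil k/2\rceil}.$$
Take $\gamma_k=w^*_{\lceil k/2\rceil}/(2C)$. ∎

### Constructing rearrangements

**Lemma 6.** Let $(j_k,p_k)$ be a finite or countable list with $p_k>0$ and $z_{j_k}>0$. Suppose that $\sum_{k:j_k=j}p_k\le1$ for every $j$. Then there are $g\sim f$, a function $0\le g_0\le g$, and pairwise disjoint cubes $2Q_k$ such that $2Q_k$ is a $(cp_kz_{j_k})$-trap for $g_0$.

*Proof.* Let $\varepsilon=4^{-d}/2$, and abbreviate $j=j_k$. Prescribe $|Q_k|$ to be the largest power of $2^{-d}$ not exceeding $\varepsilon p_kt_j^{1/2}$. Prescribe $|R_k|$ to be the largest power of $2^{-d}$ not exceeding $\varepsilon p_k|I_j|$. Then $|R_k|\le|Q_k|$.

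Since $\sum_jt_j^{1/2}<2$, we have $\sum_k4^d|Q_k|\le1$. We can therefore place disjoint dyadic cubes of volumes $4^d|Q_k|$ in $Q_0$, in order of decreasing size. In each of them, take for $Q_k$ a grandchild touching the centre. The cubes $2Q_k$ are then disjoint. Choose a dyadic $R_k\subset Q_k$ of the prescribed volume.

On $R_k$, let $g$ be $f^*$ composed with an affine map of the first coordinate onto $I_j$. This uses the fraction $|R_k|/|I_j|\le p_k$ of the distribution of $f^*|_{I_j}$. For each $j$, these fractions sum to at most one. Place the remaining distribution on $Q_0\setminus\bigcup R_k$, so that $g\sim f$.

Let $g_0=g1_{\bigcup R_k}$ and $\nu=g_0\,dx$. By (12),
$$\nu(Q_k)=\nu(R_k)\ge cp_k2^{-j}z_j .$$
Moreover, $|Q_k|/|R_k|\ge\max(1,2^{-d}t_j^{-1/2})$. So at least $c2^j$ dyadic cubes $R$ satisfy $R_k\subset R\subset Q_k$. Hence
$$\sum_{R\subset Q_k}\nu(R)^2\ge c2^j\nu(Q_k)^2\ge cp_kz_j\,\nu(Q_k).$$
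Decreasing $c$ makes the inequality strict. ∎

If $z$ is unbounded, take $p_k=1$ and distinct $j_k$ with $z_{j_k}\to\infty$. Then $\tau_k(g_0)=\infty$ for all $k$. By Theorem C(b), $A_{g_0}$ is unbounded, and hence so is $A_g$.

### Theorem A, part 2

Let $z$ be bounded and let $\gamma\prec\prec z$ be nonincreasing. Since $z_j>0$ for all large $j$, every $z_l^*$ is positive. Choose distinct indices $j(l)$ with $z_{j(l)}\ge z_l^*/2$.

Split the positive terms of $\gamma$ into consecutive blocks, ending block $l$ as soon as its sum reaches $2z_l^*$. If this never happens, block $l$ contains all the remaining terms.

Let $k$ be the first index in block $l$, and put $\Sigma=\sum_{i\le k}\gamma_i$. Then
$$2\sum_{i<l}z_i^*\le\Sigma\le\sum_{i\le k}z_i^*\le\sum_{i<l}z_i^*+kz_l^* .$$
It follows that $k\gamma_k\le\Sigma\le2kz_l^*$. So every term of block $l$ is at most $2z_l^*$, and the sum of the block is at most $4z_l^*\le8z_{j(l)}$.

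For $k$ in block $l$, put $j_k=j(l)$ and $p_k=\gamma_k/(8z_{j(l)})$. Lemma 6 gives $g_0\le g\sim f$ with $\tau_k(g_0)\ge c\gamma_k$ for all $k$.

Now apply this construction to $\gamma'_k=\gamma_{\lceil k/K\rceil}/K$, which also satisfies $\gamma'\prec\prec z$. Theorem C(b) gives
$$s_k(g)\ge s_k(g_0)\ge c\tau_{Kk}(g_0)\ge c\gamma_k ,$$
and also $s_k(g)\ge c\|f\|_1/k$. This proves part 2.

The upper bound in (1) follows from part 1, because $k\gamma_k\le\sum_{l\le k}z_l^*$ and, by (12), $\|f\|_1\le2z_1^*$. For the lower bound, apply part 2 to the sequence whose first $k$ terms equal $k^{-1}\sum_{l\le k}z_l^*$ and whose other terms vanish. ∎

### Corollary B

The general statement is immediate from Theorem A.

For part 1, note that $\|z\|_{\ell_1}=\|f\|_{L\log L}$. If this is finite, every $\gamma\prec\prec z$ lies in $\ell_1\subset\ell_{1,\infty}$.

Suppose instead that $z$ is bounded but not summable. Partition its indices into finite blocks $F_m$ with $\sum_{j\in F_m}z_j\ge m$, and replace $z$ on each block by its average there. The resulting sequence $\gamma$ satisfies $\gamma\prec\prec z$ and $n\gamma_n^*\ge m$ for $n=\#F_m$. Thus $\gamma\notin\ell_{1,\infty}$.

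In parts 2 and 3, the sequence space contains $(1/k)$ and is closed under submajorization, so the criterion reduces to $z\in J$. Finally, if
$$f^*(t)=\frac1{t\,\log^2(1/t)\,\log\log(1/t)}\qquad\text{for small }t,$$
then $z_j\asymp1/j$ for large $j$. Hence $f\in D(\mathcal M_{1,\infty})\setminus L\log L$. ∎

## 7. Proof of Corollary D

Put $\Theta(V)=\limsup_{\lambda\to0}\lambda N(\lambda,V)$. By Theorem C(a),
$$\Theta(V)\asymp\limsup_{k\to\infty}k\tau_k(V),\qquad \int V\le C\,\Theta(V).$$
This proves part 1. It also shows that the condition in part 2 is equivalent to $\Theta(V_m)\to0$.

We use the classical Weyl law $\lambda N(\lambda,U)\to\frac1{4\pi}\int U$ for bounded, compactly supported $U\ge0$ (see [1]).

*Sufficiency.* For $0<\varepsilon<1$,
$$N(\lambda,V-V_m)\le N(\lambda,V)\le N((1-\varepsilon)\lambda,V-V_m)+N(\varepsilon\lambda,V_m).$$
Multiply by $\lambda$, and let $\lambda\to0$, then $m\to\infty$, then $\varepsilon\to0$.

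*Necessity.* Assume Weyl's law for $V$. Stereographic projection onto $S^2$ preserves the Dirichlet integral. It turns $V$ into a density $\tilde V$ with the same integral. Logarithmic cutoffs at the pole and dominated convergence show that $N(\lambda,V)$ may be computed on $C^\infty(S^2)$.

For every $\varepsilon>0$, the inequality $\int|u|^2\le\varepsilon\int|\nabla u|^2$ holds on a subspace of $C^\infty(S^2)$ of finite codimension. Hence $\lambda N(\lambda,V)$ has the same upper and lower limits as $\lambda\,\#\{k:\sigma_k(Z_V)^2>\lambda\}$, where
$$Z_V=M_{\tilde V^{1/2}}(1-\Delta_{S^2})^{-1/2}.$$
This operator is bounded, by the argument at the start of Section 4. The same statements hold for every potential between $0$ and $V$.

Fix $l$, put $U=V-V_l$, and let $m\ge l$. Since $UV_m=0$, the operators $Z_U$ and $Z_{V_m}$ have orthogonal ranges, and
$$Z_{U+V_m}Z_{U+V_m}^*=\big(Z_UZ_U^*\oplus Z_{V_m}Z_{V_m}^*\big)+Y+Y^*,\qquad Y=M_{\tilde U^{1/2}}(1-\Delta_{S^2})^{-1}M_{\tilde V_m^{1/2}}.$$

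Spherical harmonics of degree at most $n$ contribute to $Y$ an operator of rank at most $(n+1)^2$. The squared Hilbert–Schmidt norm of the remainder is at most
$$\|\tilde U\|_\infty\|V_m\|_1\sum_{j>n}\frac{2j+1}{4\pi(1+j(j+1))^2}\le C\|\tilde U\|_\infty\|V_m\|_1\,n^{-2}.$$
Therefore $\limsup_kk\sigma_k(Y+Y^*)\le C\|\tilde U\|_\infty^{1/2}\|V_m\|_1^{1/2}$.

Since $U+V_m\le V$, the Ky Fan inequality [3, Chapter 11] gives, for every $\varepsilon>0$,
$$\frac1{1+\varepsilon}\Big(\frac1{4\pi}\int U+\Theta(V_m)\Big)\le\Theta(V)+\frac C\varepsilon\|\tilde U\|_\infty^{1/2}\|V_m\|_1^{1/2}.$$
Let $m\to\infty$, then $\varepsilon\to0$, then $l\to\infty$. Because $\Theta(V)=\frac1{4\pi}\int V$, we obtain $\lim_m\Theta(V_m)=0$. ∎
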